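\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Sharp estimation of the heat conducted by a cluster of small cavities of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the heat conducted in $\R^3$ by $M$ cavities of size $a$ at mutual distances at least $d$. Sini and Wang approximated it by a system of interacting point sources, under a condition which limits $M$ to the order $a^{-1}$. We justify the same approximation for every $M$, for arbitrary compact cavities and uniformly in time, assuming only that $a/d$ is below an absolute constant. Away from the cluster, the error is at most of order
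$$\min\{1,Ma\}\Big(a+\min\big\{(a/d)^{3/2},\,M^{1/3}(a/d)^2\big\}\Big).$$
This order is optimal in the whole range of the parameters, and no formula using only the same locations and capacitances can do better. We also show that the error is $O(a)$, at any density, for cavities filling a Lipschitz domain. Finally, we give a corrected system of higher accuracy and an effective medium with error $O(a/d)$. The proofs combine the Laplace transform with an energy estimate for the point sources which does not depend on their number.
\end{abstract}

\section{Introduction}

Let $\Phi(x,t):=(4\pi t)^{-3/2}e^{-|x|^2/(4t)}$. Given a compact set $D\subset\R^3$ and a source point $y\notin D$, we study the problem
\begin{equation}\label{bvp}
\begin{cases}
(\partial_t-\Delta)u=0 & \text{in } (\R^3\setminus D)\times(0,\infty),\\
u=\Phi(\cdot-y,\cdot) & \text{on } \partial D\times(0,\infty),\\
u=0 & \text{at } t=0.
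\end{cases}
\end{equation}
By its solution we mean $u(x,t):=\Phi(x-y,t)-G_D(x,y,t)$, where $G_D$ is the Dirichlet heat kernel of $\R^3\setminus D$. No regularity of $D$ is needed for this.

\begin{defn}
An $(a,d,M)$-cluster is a union $D=\cup_{j=1}^MD_j$ of compact sets of positive capacity, together with points $z_1,\dots,z_M$, such that
$$D_j\subset\overline B(z_j,a),\qquad |z_i-z_j|\ge d\quad(i\ne j).$$
We denote by $e_j$ the equilibrium measure of $D_j$ for the kernel $(4\pi|x|)^{-1}$. The capacitance and the dipole moment of $D_j$ are
$$C_j:=\int de_j\le4\pi a,\qquad P_j:=\int(z-z_j)\,de_j(z),\qquad |P_j|\le aC_j.$$
\end{defn}

Cavities of diameters at most $a$ and mutual distances at least $d$ form such a cluster for any choice of $z_j\in D_j$. Throughout, the source $y$ and the receiver $x$ are at distance at least $1$ from every $z_j$. Any other fixed distance is reduced to this one by parabolic scaling. The symbol $\lesssim$ means $\le$ up to an absolute constant, unless a dependence is specified.

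We introduce the kernels
$$\Phi_j^{(1)}(x,t):=C_j\Phi(x,t),\qquad \Phi_j^{(2)}(x,t):=\Big[C_j+\frac{C_j^2}{4\pi}\Big(\frac{|x|}{2t}-\frac1{|x|}\Big)\Big]\Phi(x,t).$$
For $m=1,2$, the Volterra system
\begin{equation}\label{FL}
\alpha_i(t)+\sum_{j\ne i}\int_0^t\Phi^{(m)}_j(z_i-z_j,t-\tau)\,\alpha_j(\tau)\,d\tau=\Phi(z_i-y,t),\qquad i=1,\dots,M,
\end{equation}
has bounded continuous kernels. Hence it has a unique continuous solution, which grows at most exponentially. We set
$$u^{(m)}(x,t):=\sum_{j=1}^M\int_0^t\Phi_j^{(m)}(x-z_j,t-\tau)\,\alpha_j(\tau)\,d\tau .$$

The function $u^{(1)}$ is the point-interaction, or Foldy--Lax, approximation of Sini and Wang \cite{SW}. They consider $C^2$ cavities, bounded time intervals and the regimes $M\sim a^{-s}$, $d\sim a^\beta$. Their estimate is
\begin{equation}\label{old}
u-u^{(1)}=O(a^{3-3\beta-s}|\ln a|)+O(a^{2-s})
\end{equation}
under the condition $a\max_i\sum_{j\ne i}\mathrm{dist}(D_i,D_j)^{-2}<1$, which they express as $1-2\beta-s/3\ge0$. In a bounded region one has $s\le3\beta$, so this inequality forces $s\le1$ and $\beta\le1/2$.

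Our first result removes this condition. Put
\begin{equation}\label{eta}
\eta_0:=a+\min\Big\{\Big(\frac ad\Big)^{3/2},\ M^{1/3}\Big(\frac ad\Big)^2\Big\},\qquad \eta:=\min\{1,Ma\}\,\eta_0 .
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $K$ such that, for every $(a,d,M)$-cluster with $Ka\le d\le1$,
$$|u(x,t)-u^{(1)}(x,t)|\lesssim\frac{\eta}{1+t}\qquad\text{for all } t>0.$$
\end{theorem}

The second result shows that $\eta$ is the exact order of the worst error.

\begin{theorem}\label{sharp}
There is an absolute constant $c_*>0$ with the following property. Let $a\le c_*d$, $2\le M\le c_*d^{-3}$ and $x=y=(3,0,0)$. Then there are two $(a,d,M)$-clusters $D^\pm$ of balls of diameter $a$, with the same points $z_j\in D_j^+\cap D_j^-\cap B(0,4)$, whose solutions $u^\pm$ satisfy
$$\sup_{t\in I}|u^+(x,t)-u^-(x,t)|\ge c_I\,\eta$$
for every open interval $I\subset(0,\infty)$. The constant $c_I>0$ depends only on $I$.
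\end{theorem}

The two clusters have the same data $(z_j,C_j)$. Therefore $u^{(1)}$, like any other function of these data, has an error at least $c_I\eta/2$ for one of them. The restriction $M\lesssim d^{-3}$ holds for every cluster in a bounded region.

The error becomes smaller when the $z_j$ are well chosen, or when the cavities are evenly spread. The condition $P_j=0$ below says that $z_j$ is the barycenter of $e_j$. It holds, for instance, when $D_j$ is symmetric about $z_j$.

\begin{theorem}\label{centered}
In Theorem \ref{main}, assume that $P_j=0$ for all $j$. Then, for $m=1,2$ and all $t>0$,
$$|u(x,t)-u^{(m)}(x,t)|\lesssim\frac{\eta_m}{1+t},\qquad \eta_m:=\min\{1,Ma\}\Big(a^m+\Big(\frac ad\Big)^3\Big).$$
Conversely, let $a,d,M,x,y$ be as in Theorem \ref{sharp}, and suppose that $M\ge(d/a)^{3/2}$ or $d^3\ge a$. Then there is a cluster of balls centered at the $z_j$ for which $\sup_I|u-u^{(m)}|\ge c_I\eta_m$ for every open interval $I\subset(0,\infty)$.
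\end{theorem}

\begin{theorem}\label{filling}
In Theorem \ref{main}, assume that for a bounded Lipschitz domain $\Omega$ and a number $\kappa\ge1$,
$$\bigcup_jB(z_j,d/2)\subset\Omega\subset\bigcup_jB(z_j,\kappa d),\qquad \min_jC_j\ge a/\kappa,$$
and that $x,y$ are at distance at least $1$ from $\Omega$. Then $|u-u^{(1)}|(x,t)\lesssim a/(1+t)$ for all $t>0$, with a constant depending only on $\Omega$ and $\kappa$.
\end{theorem}

As an application, we obtain an effective medium at the critical density $d^3=a$ and at all higher densities.

\begin{theorem}\label{effective}
In Theorem \ref{main}, assume that $z_j\in d\mathbb Z^3$ and $d^3\le a$. Let $\Omega_j$ be the lattice cube of side $d$ centered at $z_j$, and set $Q:=d^{-3}\sum_jC_j\chi_{\Omega_j}$. Let $W$ be the finite energy solution of
$$(\partial_t-\Delta+Q)W=Q\,\Phi(\cdot-y,\cdot)\ \text{ in }\R^3\times(0,\infty),\qquad W|_{t=0}=0.$$
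Then, for all $t>0$,
$$|u(x,t)-W(x,t)|\lesssim\frac{\min\{1,Ma\}}{1+t}\,\frac ad .$$
\end{theorem}

We add some comments on these statements.
\begin{enumerate}
\item For $M\sim a^{-s}$ and $d\sim a^\beta$, with $0\le\beta<1$ and $0\le s\le3\beta$, the optimal error is $a^p$, where
$$p=\max\{1-s,0\}+\min\Big\{1,\ \max\Big\{\tfrac32(1-\beta),\ 2-2\beta-\tfrac s3\Big\}\Big\}>0 .$$
In the range of \cite{SW} this gives $p=2-s$, so the first term of \eqref{old} can be dropped. For evenly spread cavities with $1<s\le3$, Theorem \ref{filling} gives $O(a)$. This includes a small fixed volume fraction.

\item The range $\beta<1$ cannot be enlarged. If $a=c_*d$ and $M\ge1/a$, then Theorem \ref{sharp} gives an error bounded away from zero.

\item Without a lower bound on $d/a$, the system \eqref{FL} can even be unstable. Take two disjoint balls of diameter $a$, with $z_j\in D_j$, $r:=|z_1-z_2|<a/2$ and $|y-z_1|\ne|y-z_2|$. In the notation of Section \ref{prelim}, with $g_j=G(z_j-y)$ and $b=ae^{-kr}/(2r)$,
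$$\hat u^{(1)}(y)=\pi a\Big[\frac{(g_1+g_2)^2}{1+b}+\frac{(g_1-g_2)^2}{1-b}\Big].$$
This has a pole at $k=r^{-1}\ln(a/2r)>0$. Hence $u^{(1)}(y,\cdot)$ is unbounded, whereas $u$ is bounded.

\item At the critical scaling $M\sim a^{-1}$, $d\sim a^{1/3}$, the bound \eqref{old} is $a|\ln a|$, while $u^{(2)}$ with $P_j=0$ has error $a^2$. In the same scaling, Theorem \ref{effective} gives $a^{2/3}$ in place of the rate $a^{1/3}$ of \cite{SW}. Here the $z_j$ are the centers of the cells and $Q$ is carried by the occupied cells, which is more specific than the setting of \cite{SW}.

\item We have not optimized $K$, and we do not estimate the field inside the cluster. We do not claim optimality for Theorems \ref{filling} and \ref{effective}, nor for Theorem \ref{centered} outside the stated range.
\end{enumerate}

Point-interaction approximations have a long history for stationary problems; see \cite{Ozawa,FOT,CS,Martin}. The closest work in that setting is due to Maz'ya and Movchan \cite{MM}. For the Poisson equation they prove that the algebraic system is solvable when $a<cd$. They justify the approximation when $a<cd^{7/4}$, with a remainder $O(a+a^2d^{-7/2})$ which, unlike ours, is uniform up to the cavities. We borrow from their Lemma 1 the idea of spreading each point source over a ball by the mean value property. The length $(d^3/a)^{1/2}$, whose ratio to $a$ accounts for the exponent $3/2$ in \eqref{eta}, is the screening length studied in \cite{HV}. The choice $P_j=0$ and the correction contained in $\Phi_j^{(2)}$ are familiar from low frequency scattering. The effective potential goes back to \cite{MK,CM}; see \cite{KP} for operator estimates and \cite{Sato} for the interior behavior at supercritical densities. In the time domain, the analogue of \cite{SW} for the wave equation is given in \cite{SWY}, also for $1-2\beta-s/3\ge0$.

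Our argument writes the error as a sum, over the cavities, of bilinear expressions in the local fields generated by $x$ and by $y$. These fields are controlled by an energy estimate, so the total interaction between the cavities does not have to be small.

Section \ref{prelim} passes to the Laplace domain, and Section \ref{single} expands the response of one cavity. Section \ref{multiple} proves the upper bounds of Theorems \ref{main}, \ref{centered} and \ref{filling}. The lower bounds are proved in Section \ref{lower}, and Theorem \ref{effective} in Section \ref{medium}.

\section{Preliminaries}\label{prelim}

The letter $c$ denotes a positive absolute constant which may decrease from line to line. We set
$$\delta:=\min\{d,a^{1/3}\},\qquad \gamma:=a/\delta=\max\{a/d,\,a^{2/3}\}.$$
A small absolute constant $c_0$ is fixed in Section \ref{single}, and $K$ is chosen afterwards. Since $\gamma\le K^{-2/3}$ and $\delta\le K^{-1/3}$, we may assume that $\gamma$ and $\delta$ are as small as needed. In particular $\delta\le c_0$. Considering the cases $d\le a^{1/3}$ and $d>a^{1/3}$, we see that
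\begin{equation}\label{param}
\delta^3\le a\le\gamma^{3/2},\qquad \eta_0\asymp a+\min\{\gamma^{3/2},M^{1/3}\gamma^2\}\gtrsim\gamma^2,\qquad a^m+(a/d)^3\asymp(2-m)a+\gamma^3 .
\end{equation}
Among $N$ points with mutual distances at least $r$, the $n$-th nearest neighbor of a given one is at distance $\gtrsim n^{1/3}r$ from it. Hence such points satisfy
\begin{equation}\label{pack}
\sum_{i\ne j}|z_i-z_j|^{-p}\lesssim r^{-p}N^{1-p/3},\qquad p=1,2.
\end{equation}

We write $\hat F:=\int_0^\infty e^{-k^2t}F(t)\,dt$ and let $k$ vary in $\Sigma:=\{k\ne0:|\arg k|\le\pi/3\}$.

\begin{lemma}\label{inv}
Let $F$ be continuous on $(0,\infty)$ and of at most exponential growth. Assume that $\hat F$ extends continuously to $\Sigma$, holomorphically in its interior, with $|\hat F|\le Ae^{-c|k|}$. Then $|F(t)|\lesssim A/(1+t)$. If, in addition, $|\hat F|\ge\vartheta A$ at $k=1$ for some $\vartheta>0$, then $\sup_I|F|\ge c(I,\vartheta)A$ with $c(I,\vartheta)>0$, for every open interval $I\subset(0,\infty)$.
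\end{lemma}

{\bf Proof.} Move the contour of the inversion formula to the rays $\arg k^2=\pm2\pi/3$. The resulting integral is holomorphic in $|\arg t|<\pi/12$, where
$$|F(t)|\lesssim A\int_0^\infty e^{-c\sqrt r-cr|t|}\,dr\lesssim \frac A{1+|t|}.$$
If the second assertion were false, there would be a sequence of such functions, with $A=1$, tending to zero on $I$. By Vitali's theorem it would tend to zero on $(0,\infty)$. By dominated convergence the transforms at $k=1$ would tend to zero, a contradiction. \hfill$\Box$

\medskip
The transforms of $\Phi$ and $\Phi_j^{(m)}$ are $G(z):=e^{-k|z|}/(4\pi|z|)$ and $c_jG$, where
$$c_j:=C_j\quad(m=1),\qquad c_j:=C_j+\frac{kC_j^2}{4\pi}\quad(m=2).$$
For $m=2$ this follows from $kG=-r^{-1}\partial_r(rG)$, $r=|z|$. On $\Sigma$ we have $\mathrm{Re}\,k\ge|k|/2$, and hence
\begin{equation}\label{Gest}
|k|^l\,|\nabla^nG(z)|\lesssim|z|^{-1-l-n}e^{-|k||z|/4},\qquad l+n\le2.
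\end{equation}
All pairings below are bilinear. We put
$$\cB(v,w):=\int_{\R^3}(\nabla v\cdot\nabla w+k^2vw),\qquad \|v\|_O^2:=\int_O(|\nabla v|^2+|k|^2|v|^2),\qquad \|v\|:=\|v\|_{\R^3}.$$
With $\omega:=\bar k/|k|$, we have
\begin{equation}\label{coer}
\mathrm{Re}\,\omega\ge\tfrac12,\qquad \mathrm{Re}\,\big(\omega\,\cB(v,\bar v)\big)\ge\tfrac12\|v\|^2 .
\end{equation}
Let $g^y:=G(\cdot-y)$. Let $h^y$ be the product of $g^y$ with a fixed cutoff function which vanishes on $B(y,1/4)$ and equals $1$ outside $B(y,1/2)$. By \eqref{Gest}, $\|h^y\|\lesssim e^{-c|k|}$.

The transform of $u$, extended to $D$ by $g^y$, is the function $w^y\in h^y+H^1_0(\R^3\setminus D)$ such that $\cB(w^y,\phi)=0$ for all $\phi\in H_0^1(\R^3\setminus D)$. It is holomorphic in $k$, and $\|w^y\|\lesssim\|h^y\|$ by \eqref{coer}. The distribution $\sigma:=(k^2-\Delta)w^y\in H^{-1}(\R^3)$ is supported in $D$, and $w^y=G*\sigma$. Thus
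\begin{equation}\label{exact}
\hat u(x)=\langle\sigma,g^x\rangle=\cB(w^y,h^x),\qquad |\hat u(x)|\lesssim e^{-c|k|}.
\end{equation}
The system \eqref{FL} becomes
\begin{equation}\label{FLk}
\alpha_j^y+\sum_{i\ne j}G(z_j-z_i)\,q_i^y=g^y(z_j),\qquad q_j^y:=c_j\alpha_j^y .
\end{equation}
Its matrix with respect to the unknowns $q_j^y$ is symmetric. So, when it is invertible,
\begin{equation}\label{sym}
\hat u^{(m)}(x)=\sum_jq_j^y\,g^x(z_j)=\sum_jq_j^x\,g^y(z_j).
\end{equation}

High frequencies are negligible.

\begin{lemma}\label{high}
If $k\in\Sigma$ and $|k|\delta>c_0$, then \eqref{FLk} is invertible and $|\hat u(x)|+|\hat u^{(m)}(x)|\lesssim a^3e^{-c|k|}$.
\end{lemma}

{\bf Proof.} There are $O(n^2)$ indices $i$ with $n\delta\le|z_i-z_j|<(n+1)\delta$. As $|c_i|\lesssim a(1+|k|a)$, we get
$$\sum_{i\ne j}|c_iG(z_j-z_i)|\lesssim\gamma(1+|k|\delta)\sum_{n\ge1}ne^{-n|k|\delta/2}\lesssim\gamma.$$
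For large $K$ the left side is below $1/2$. The system is then invertible, and $\max_j|\alpha_j^y|\lesssim e^{-c|k|}$. Since $|k|\ge1$, we have $\sum_j|g^x(z_j)|\lesssim\delta^{-3}e^{-c|k|}$. Using $\delta^{-1}\lesssim|k|$, we obtain $|\hat u^{(m)}(x)|\lesssim e^{-c|k|}$. Finally $|k|\ge c_0a^{-1/3}$, so $e^{-c|k|}\lesssim a^3e^{-c|k|/2}$. Together with \eqref{exact}, this proves the lemma. \hfill$\Box$

\medskip
All the error bounds in the Introduction are $\gtrsim a^3/(1+t)$. By Lemmas \ref{inv} and \ref{high}, it remains to estimate the transforms for
\begin{equation}\label{low}
k\in\Sigma,\qquad |k|\delta\le c_0 .
\end{equation}
We assume \eqref{low} from now on.

\section{Proof of Theorem \ref{main}: one cavity}\label{single}

The balls $B_j:=B(z_j,\delta/2)$ are disjoint. Let $\cH_j$ be the space of solutions $f\in H^1(B_j)$ of $(k^2-\Delta)f=0$. Let $s_k=1+O(c_0^2)$ be the mean of $e^{kx_1}$ over $B(0,\delta/2)$, and put $\mu_j:=\chi_{B_j}/(s_k|B_j|)$. The mean value property reads
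$$\langle\mu_j,f\rangle=f(z_j),\qquad f\in\cH_j.$$
We fix $c_0\le1$ so small that $|s_k-1|\le1/2$ and $\mathrm{Re}(\omega\bar s_k/s_k)\ge1/3$. On $H^1(B_j)$ we use the norm
$$|f|_j^2:=C_j|\langle\mu_j,f\rangle|^2+\|f\|_{B_j}^2 .$$
The embedding $\|\phi\|_{L^6}\lesssim\|\nabla\phi\|_{L^2}$ gives
\begin{equation}\label{sob}
|\langle\mu_j,\phi\rangle|\lesssim\delta^{-1/2}\|\phi\|,\qquad |\phi|_j\lesssim\|\phi\|,\qquad \phi\in H^1(\R^3).
\end{equation}
Interior estimates, applied to $\nabla f$, give
\begin{equation}\label{int}
[f]_n:=\sup_{B(z_j,2a)}|\nabla^nf|\lesssim\delta^{-1/2-n}|f|_j,\qquad f\in\cH_j,\quad n=1,2.
\end{equation}

Let $X_j$ be the space of distributions in $H^{-1}(\R^3)$ supported in $D_j$. With $G_0(z):=(4\pi|z|)^{-1}$, it is a Hilbert space for the norm $\|\tau\|_X:=\|\nabla G_0*\tau\|_{L^2}$. On $X_j$ we consider the forms
$$S_0(\tau,\tau'):=\langle\tau',G_0*\tau\rangle,\qquad S(\tau,\tau'):=\langle\tau',G*\tau\rangle.$$
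The form $S_0$ identifies $X_j$ isometrically with its dual. The response of the cavity to a field $f\in\cH_j$ is the density $T_jf\in X_j$ defined by
\begin{equation}\label{Tdef}
S(T_jf,\tau)=\langle\tau,f\rangle\qquad\text{for all }\tau\in X_j.
\end{equation}
We write $T_j(f,g):=\langle T_jf,g\rangle$. The defect of the point approximation is
$$\cD_j(f,g):=T_j(f,g)-c_jf(z_j)g(z_j).$$
Put $\epsilon:=\gamma^{3/2}+|k|a$. By \eqref{param} and \eqref{low}, $\epsilon\le2\gamma$ and $\epsilon\le(1+|k|)\gamma^{3/2}$.

\begin{lemma}\label{one}
The problem \eqref{Tdef} is uniquely solvable. For $f,g\in\cH_j$ we have
\begin{align}
\cD_j(f,g)={}&(2-m)\frac{kC_j^2}{4\pi}f(z_j)g(z_j)+P_j\cdot\big(f\nabla g+g\nabla f\big)(z_j)\nonumber\\
&+O\big(a^2C_j(|f(z_j)|[g]_2+|g(z_j)|[f]_2)\big)+O(\epsilon^2|f|_j|g|_j).\label{Dexp}
\end{align}
In particular,
\begin{equation}\label{Dnorm}
|\cD_j(f,g)|\lesssim\epsilon_*|f|_j|g|_j
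\end{equation}
with $\epsilon_*=\epsilon$. If $k=1$ and $P_j=0$, one can take $\epsilon_*=(2-m)a+\gamma^{5/2}$.
\end{lemma}

{\bf Proof.} Let $\chi\in C_0^\infty(B(z_j,2a))$ equal $1$ near $\overline B(z_j,a)$, with $|\nabla\chi|\lesssim a^{-1}$. For a function $f$ which is smooth in $B_j$, define $f^0\in X_j$ by $S_0(f^0,\tau)=\langle\tau,f\rangle$ for all $\tau\in X_j$. Then $1^0=e_j$, $\|e_j\|_X^2=C_j$, and $\|f^0\|_X\le\|\nabla(\chi f)\|_{L^2}$. For $f\in\cH_j$ put $f_1:=f-f(z_j)$. By \eqref{int},
\begin{equation}\label{f0}
f^0=f(z_j)e_j+f_1^0,\qquad \|f_1^0\|_X\lesssim a^{3/2}[f]_1\lesssim\gamma^{3/2}|f|_j,\qquad\|f^0\|_X\lesssim|f|_j .
\end{equation}

Write $G=G_0-k/(4\pi)+G_*$. For $|z|\le4a$ and $n\le2$ we have $|\nabla^nG_*(z)|\lesssim|k|^2|z|^{1-n}$. Hence $\Psi(z,z'):=\chi(z)\chi(z')G_*(z-z')$ satisfies
$$|\nabla_z\nabla_{z'}\Psi|\lesssim|k|^2|z-z'|^{-1},\qquad\|\nabla_z\nabla_{z'}\Psi\|_{L^2(\R^6)}\lesssim|k|^2a^2.$$
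Since $\tau=-\mathrm{div}\,(\nabla G_0*\tau)$, an integration by parts in each variable gives
$$|\langle\tau',G_**\tau\rangle|\lesssim|k|^2a^2\|\tau\|_X\|\tau'\|_X.$$
Thus $S(\tau,\tau')=S_0((I-\mathcal N)\tau,\tau')$, where
$$\mathcal N\tau=\frac k{4\pi}S_0(\tau,e_j)\,e_j+O(|k|^2a^2\|\tau\|_X),\qquad\|\mathcal N\|\lesssim|k|a\le\gamma .$$
So \eqref{Tdef} has the unique solution $T_jf=(I-\mathcal N)^{-1}f^0$, and the Neumann series yields
$$T_j(f,g)=S_0(f^0,g^0)+\frac k{4\pi}S_0(f^0,e_j)S_0(g^0,e_j)+O(|k|^2a^2|f|_j|g|_j).$$
Inserting \eqref{f0}, we find
$$T_j(f,g)=\Big(C_j+\frac{kC_j^2}{4\pi}\Big)f(z_j)g(z_j)+f(z_j)\langle e_j,g_1\rangle+g(z_j)\langle e_j,f_1\rangle+O(\epsilon^2|f|_j|g|_j).$$
As $e_j$ is a positive measure, Taylor's formula gives $\langle e_j,f_1\rangle=P_j\cdot\nabla f(z_j)+O(a^2C_j[f]_2)$. This proves \eqref{Dexp}. By \eqref{int}, the four terms on its right side are $\lesssim|f|_j|g|_j$ times $(2-m)|k|a$, $\gamma^{3/2}$, $\gamma^{5/2}$ and $\epsilon^2$, respectively. The second one vanishes if $P_j=0$. The remaining assertions follow. \hfill$\Box$

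\section{Proof of Theorem \ref{main}: the whole cluster}\label{multiple}

\subsection{Stability of the algebraic system}

For $\phi\in H^1(\R^3)$ we set
$$\tn\phi^2:=\|\phi\|^2+\sum_jC_j|\langle\mu_j,\phi\rangle|^2\ \ge\ \sum_j|\phi|_j^2 .$$
The next lemma is the main step. It allows an additional source in each cavity. It also involves an arbitrary comparison function $h$, through which the screening by the cluster is taken into account.

\begin{lemma}\label{stab}
Let $g$ be a function whose restriction to each $B_j$ lies in $\cH_j$. Let $\ell_j$ be distributions supported in $\overline B(z_j,a)$, with $|\langle\ell_j,f\rangle|\le b_j|f|_j$ for $f\in\cH_j$. Let $h\in H^1(\R^3)$ satisfy $|\cB(h,\phi)|\le\Lambda\tn\phi$ for all $\phi\in H^1(\R^3)$, and put
$$\Theta^2:=\Lambda^2+\sum_j|g-h|_j^2+\sum_jb_j^2.$$
Suppose that $F_j\in\cH_j$ satisfy
\begin{equation}\label{gen}
F_j=g-\sum_{i\ne j}\big(c_iF_i(z_i)\,G(\cdot-z_i)+G*\ell_i\big)\quad\text{in }B_j,\qquad j=1,\dots,M.
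\end{equation}
Then $\sum_j|F_j|_j^2\lesssim\Theta^2$. If all the $\ell_j$ vanish, we also have $\|\sum_jc_jF_j(z_j)\,G*\mu_j-h\|\lesssim\Theta$.
\end{lemma}

{\bf Proof.} By the Hahn--Banach theorem, extend $\ell_j$ from $\cH_j$ to a functional $\tilde\ell_j$ on $H^1(B_j)$ with the same bound. We regard $\tilde\ell_j$ as an element of $H^{-1}(\R^3)$ supported in $\overline B_j$. Set
$$\alpha_j:=F_j(z_j),\qquad\tau_j:=c_j\alpha_j\mu_j+\tilde\ell_j,\qquad w_j:=G*\tau_j,\qquad v:=\sum_jw_j-h .$$
For $z\notin\overline B_j$, the function $G(z-\cdot)$ lies in $\cH_j$. Hence $w_j=c_j\alpha_jG(\cdot-z_j)+G*\ell_j$ outside $\overline B_j$, and \eqref{gen} becomes
\begin{equation}\label{Fj}
F_j=(g-h)-v+w_j\quad\text{in }B_j .
\end{equation}
We have $c_j=C_j(1+O(\gamma))$. By \eqref{coer} and \eqref{sob},
\begin{equation}\label{wj}
\|w_j\|^2\lesssim\gamma\,C_j|\alpha_j|^2+b_j^2 .
\end{equation}
Applying $\mu_j$ to \eqref{Fj} gives $\alpha_j=-\langle\mu_j,v\rangle+r_j$, where $r_j:=\langle\mu_j,g-h+w_j\rangle$. By \eqref{sob} and \eqref{wj},
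$$\sum_jC_j|r_j|^2\lesssim\Theta^2+\gamma\sum_jC_j|\alpha_j|^2,\qquad \sum_jC_j|\alpha_j|^2\le2\tn v^2+2\sum_jC_j|r_j|^2.$$
For small $\gamma$, it follows that
\begin{equation}\label{rj}
\sum_jC_j|\alpha_j|^2\lesssim\Theta^2+\tn v^2,\qquad\sum_jC_j|r_j|^2\lesssim\Theta^2+\gamma\tn v^2 .
\end{equation}

Now $\cB(v,\bar v)=\sum_j\langle\tau_j,\bar v\rangle-\cB(h,\bar v)$. Substituting the expression of $\alpha_j$, we obtain
$$\cB(v,\bar v)+\frac{\bar s_k}{s_k}\sum_jc_j|\langle\mu_j,v\rangle|^2=\sum_jc_jr_j\langle\mu_j,\bar v\rangle+\sum_j\langle\tilde\ell_j,\bar v\rangle-\cB(h,\bar v).$$
Multiply by $\omega$ and take real parts. By \eqref{coer} and the choice of $c_0$, the left side is at least $\tn v^2/4$. By \eqref{rj} and the Cauchy--Schwarz inequality, the right side is $\lesssim(\Theta+\gamma^{1/2}\tn v)\tn v$. Therefore $\tn v\lesssim\Theta$ when $K$ is large. This is the last assertion of the lemma. The first one follows from \eqref{Fj}, \eqref{wj} and \eqref{rj}. \hfill$\Box$

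\medskip
To a solution of \eqref{FLk} we associate the local fields
\begin{equation}\label{Uj}
U_j^y:=g^y-\sum_{i\ne j}q_i^y\,G(\cdot-z_i),\qquad U_j^y(z_j)=\alpha_j^y .
\end{equation}
They satisfy \eqref{gen} with $\ell_j=0$. The lemma with $g=h=0$ shows that the homogeneous system has only the zero solution. Together with Lemma \ref{high}, this proves that \eqref{FLk} is invertible on all of $\Sigma$. Its solution is thus holomorphic in $k$.

\subsection{A priori estimates of the local fields}

We write $\cE:=Ee^{-c|k|}$, where
$$E:=\min\{1,Ma\}.$$
In the setting of Theorem \ref{filling} with $d^3\le a$, we take instead $E:=\varrho:=(d^3/a)^{1/2}$. In that case the constants may depend on $\Omega$ and $\kappa$. We omit the superscript $y$ in the next proposition, which holds equally for $x$.

\begin{prop}\label{apriori}
Let $H_j:=\sup_{B(z_j,0.9\delta)}|\nabla^2U_j|$. Then
\begin{gather}
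\sum_j|U_j|_j^2\lesssim\cE,\qquad\sum_jC_j|\alpha_j|^2\lesssim\cE,\qquad\sum_j|q_j|^2\lesssim a\cE,\label{ap1}\\
\sum_j|\nabla U_j(z_j)|^2\lesssim\min\big\{\delta^{-3}\cE,\ Me^{-c|k|}+M^{2/3}\delta^{-4}a\cE\big\},\label{ap2}\\
\sum_jH_j^2\lesssim a\delta^{-6}\cE.\label{ap3}
\end{gather}
\end{prop}

{\bf Proof.} The first bound in \eqref{ap1} implies the other two. To prove it, we use Lemma \ref{stab} with $g=g^y$. The choice $h=0$ gives $\Theta^2\lesssim M(a+\delta^3)e^{-c|k|}\lesssim Mae^{-c|k|}$. The choice $h=h^y$ gives $\Theta^2\lesssim e^{-c|k|}$, because $h^y=g^y$ on every $B_j$.

In the setting of Theorem \ref{filling} with $d^3\le a$, we have $\delta=d\le\varrho\le1$. We take for $h$ the function $w^y$ of Section \ref{prelim} for the solid obstacle $\overline\Omega$. Then $\|h\|\lesssim e^{-c|k|}$ and $h=g^y$ on every $B_j$. Moreover,
$$\cB(h,\phi)=\int_{\partial\Omega}\partial_\nu(g^y-h)\,\phi,$$
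where the normal derivative is taken from the exterior. We use Ne\v cas' inequality \cite[Theorem 4.24]{McLean}: if $O$ is a bounded Lipschitz domain, $v\in H^1_0(O)$ and $\Delta v\in L^2(O)$, then
$$\|\partial_\nu v\|_{L^2(\partial O)}\le C_O\big(\|v\|_{H^1(O)}+\|\Delta v\|_{L^2(O)}\big).$$
Apply it outside $\overline\Omega$ to $v=\xi(g^y-h)$. Here $\xi$ is a fixed cutoff function, equal to $1$ near $\overline\Omega$ and supported within distance $1/2$ of $\Omega$. Since $\|h\|_{L^6}\lesssim\|h\|$, we obtain
$$\|\partial_\nu(g^y-h)\|_{L^2(\partial\Omega)}\lesssim e^{-c|k|}.$$
The balls $B(z_j,\kappa d)$ cover $\Omega$ with bounded overlap, and $d^3\le\kappa\varrho^2C_j$. Poincar\'e's inequality on these balls gives
$$\|\phi\|^2_{L^2(\Omega)}\lesssim\sum_jd^3|\langle\mu_j,\phi\rangle|^2+d^2\|\nabla\phi\|_{L^2}^2\lesssim\varrho^2\tn\phi^2.$$
By the trace inequality, $\|\phi\|^2_{L^2(\partial\Omega)}\lesssim\|\phi\|_{L^2(\Omega)}\|\phi\|_{H^1(\Omega)}\lesssim\varrho\tn\phi^2$. So we can take $\Theta^2=\Lambda^2\lesssim\varrho e^{-c|k|}$, and \eqref{ap1} is proved in both cases.

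The first bound in \eqref{ap2} follows from \eqref{int} and \eqref{ap1}. By \eqref{Gest}, \eqref{pack} and Schur's test, the matrix $(|\nabla G(z_j-z_i)|)_{i\ne j}$ has norm $\lesssim\delta^{-2}M^{1/3}$ on $\ell^2$. With \eqref{Uj} and \eqref{ap1}, this gives the second bound.

To prove \eqref{ap3}, define $\tilde\mu_j$ like $\mu_j$, but for the ball $B(z_j,\delta/20)$. Put $\Pi:=\sum_iq_i\,G*\tilde\mu_i$. Since $|k^2+|\zeta|^2|\ge|\zeta|^2/2$ for $\zeta\in\R^3$, Plancherel's theorem gives
\begin{equation}\label{planch}
\|\nabla^2G*f\|_{L^2}\lesssim\|f\|_{L^2}.
\end{equation}
On $B_j':=B(z_j,0.95\delta)$ we have $g^y-U_j=\Pi-q_jG*\tilde\mu_j$, and this function solves the homogeneous equation there. The balls $B_j'$ have bounded overlap. Interior estimates, \eqref{planch} and \eqref{ap1} yield
$$\sum_j\sup_{B(z_j,0.9\delta)}|\nabla^2(g^y-U_j)|^2\lesssim\delta^{-3}\Big(\|\nabla^2\Pi\|_{L^2}^2+\sum_j\|q_j\nabla^2G*\tilde\mu_j\|_{L^2}^2\Big)\lesssim\delta^{-6}\sum_j|q_j|^2\lesssim a\delta^{-6}\cE.$$
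The contribution of $g^y$ is $\lesssim e^{-c|k|}\sum_j|z_j-y|^{-6}\lesssim e^{-c|k|}\min\{M,\delta^{-3}\}$. As $\delta^3\le a$, this is $\lesssim a\delta^{-6}\cE$ for both choices of $E$. \hfill$\Box$

\subsection{Representation of the error}

\begin{prop}\label{repr}
With $\epsilon_*$ as in Lemma \ref{one}, we have
\begin{equation}\label{master}
\hat u(x)-\hat u^{(m)}(x)=\sum_j\cD_j(U_j^y,U_j^x)+O(\epsilon_*^2\,\cE).
\end{equation}
\end{prop}

{\bf Proof.} Split the density in \eqref{exact} as $\sigma=\sum_j\sigma_j$ with $\sigma_j\in X_j$. Introduce the exact local fields
$$V_j:=g^y-\sum_{i\ne j}G*\sigma_i\in\cH_j.$$
Every $\tau\in X_j$ annihilates $w^y-h^y\in H_0^1(\R^3\setminus D)$. This says that $S(\sigma_j,\tau)=\langle\tau,V_j\rangle$, that is, $\sigma_j=T_jV_j$.

Insert $g^x=U_j^x+\sum_{i\ne j}q_i^xG(\cdot-z_i)$ in \eqref{exact}. Insert $g^y(z_i)=V_i(z_i)+\sum_{j\ne i}(G*\sigma_j)(z_i)$ in the last sum of \eqref{sym}. We obtain
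$$\hat u(x)=\sum_jT_j(V_j,U_j^x)+Y_0,\qquad\hat u^{(m)}(x)=\sum_jc_jV_j(z_j)U_j^x(z_j)+Y_0,$$
with the same double sum $Y_0=\sum_i\sum_{j\ne i}q_i^x\,(G*\sigma_j)(z_i)$. Hence
\begin{equation}\label{ident}
\hat u(x)-\hat u^{(m)}(x)=\sum_j\cD_j(V_j,U_j^x).
\end{equation}

Let $\ell_j$ be the distribution $f\mapsto\langle\sigma_j,f\rangle-c_jV_j(z_j)f(z_j)$. It equals $\cD_j(V_j,\cdot)$ on $\cH_j$. The differences $F_j:=V_j-U_j^y$ satisfy \eqref{gen} with $g=0$. By \eqref{Dnorm}, we can take $b_j\lesssim\epsilon_*|V_j|_j$. Lemma \ref{stab} with $h=0$ gives
$$\sum_j|F_j|_j^2\lesssim\epsilon_*^2\sum_j|V_j|_j^2\lesssim\epsilon_*^2\sum_j|U_j^y|_j^2+\epsilon_*^2\sum_j|F_j|_j^2 .$$
Since $\epsilon_*\lesssim\gamma$ is small, \eqref{ap1} implies $\sum_j|F_j|_j^2\lesssim\epsilon_*^2\cE$. By \eqref{Dnorm} and \eqref{ap1}, replacing $V_j$ by $U_j^y$ in \eqref{ident} therefore changes the sum by $O(\epsilon_*^2\cE)$. \hfill$\Box$

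\subsection{End of the proof of the upper bounds}

We insert \eqref{Dexp} in \eqref{master}. We have $\epsilon^2\cE\lesssim\gamma^3\cE$, after decreasing $c$. By \eqref{ap1} and \eqref{ap3},
$$\sum_ja^2C_j|\alpha_j^x|\,[U_j^y]_2\lesssim a^2\,(a\cE)^{1/2}(a\delta^{-6}\cE)^{1/2}=\gamma^3\cE,$$
and likewise with $x$ and $y$ exchanged. We arrive at
\begin{equation}\label{final}
\hat u(x)-\hat u^{(m)}(x)=(2-m)\frac k{4\pi}\sum_jC_j^2\alpha_j^x\alpha_j^y+\sum_jP_j\cdot\big(\alpha_j^x\nabla U_j^y(z_j)+\alpha_j^y\nabla U_j^x(z_j)\big)+O(\gamma^3\cE).
\end{equation}
By \eqref{ap1}, the first term is $O((2-m)a\cE)$. If all the $P_j$ vanish, the upper bounds of Theorem \ref{centered} follow from \eqref{param} and Lemmas \ref{inv} and \ref{high}.

In general $|P_j|\le aC_j$, so the second sum is
$$\lesssim a\,(a\cE)^{1/2}\Big(\sum_j|\nabla U_j^x(z_j)|^2+|\nabla U_j^y(z_j)|^2\Big)^{1/2}.$$
The first bound in \eqref{ap2} shows that this is $O(\gamma^{3/2}\cE)$. If $Ma\le1$ and $E=Ma$, the second bound shows that it is also $O((a+M^{1/3}\gamma^2)\cE)$. If $Ma>1$, then $M>\gamma^{-3/2}$ by \eqref{param}, so $\gamma^{3/2}$ is already the smaller of $\gamma^{3/2}$ and $M^{1/3}\gamma^2$. In view of \eqref{param}, we conclude that
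\begin{equation}\label{concl}
|\hat u(x)-\hat u^{(1)}(x)|\lesssim\eta\,e^{-c|k|}.
\end{equation}
By Lemma \ref{high} this holds on all of $\Sigma$, and Lemma \ref{inv} gives Theorem \ref{main}.

For Theorem \ref{filling}, the case $d^3>a$ is contained in Theorem \ref{main}, because then $\eta\le2a$. If $d^3\le a$, we use \eqref{final} with $E=\varrho$. The error is then $O(\gamma^{3/2}\varrho\,e^{-c|k|})$, and $\gamma^{3/2}\varrho=a$. We finish again with Lemmas \ref{inv} and \ref{high}. \hfill$\Box$

\section{Proof of Theorem \ref{sharp} and of the lower bounds in Theorem \ref{centered}}\label{lower}

The upper bounds have been proved for the transforms on all of $\Sigma$. By the second part of Lemma \ref{inv}, it suffices to prove the lower bounds for the transforms at $k=1$. We take $k=1$, $x=y=(3,0,0)$, $C_j=2\pi a$ and $E=\min\{1,Ma\}$. All quantities are then real, and the coefficients $c_j$ are positive and equal. We first fix a small absolute constant $\theta$, and then take $c_*$ small in terms of $\theta$.

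\subsection{Choice of the points}

Set
$$M_0:=\min\{M,\theta/a\},\qquad N:=\big\lfloor\min\{M_0,\theta(d/a)^{3/2}\}\big\rfloor\ge2,\qquad n:=\lfloor M_0/N\rfloor,$$
so that $M_0/2\le nN\le M_0$. Choose $N$ points of $d\mathbb Z^3$ forming a set of diameter at most $L:=2N^{1/3}d$. We call the translates of this set blocks. Let $R:=n^{-1/3}/4$, and choose $n$ points of $R\mathbb Z^3$ in $B(0,1/2)$. Through each of them we place one block.

We have $L/R\le8c_*^{1/3}\le1/4$. So the blocks lie in $B(0,1)$, and the distance between two blocks is at least half the distance between their base points. In particular it exceeds $d$. Let $J$ be the set of indices of these $nN$ points.

The other $M-nN$ points are placed on a translate of $d\mathbb Z^3$, in such a way that their balls $B_j$ lie in $B(-y,r)$, where $r:=3c_*^{1/3}$. This is possible because $Md^3\le c_*$.

\begin{lemma}\label{blocks}
For $m=1,2$ we have $\alpha_j>0$ and $\alpha_j\asymp1$ for $j\in J$, and
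$$A:=\sum_{j\in J}\alpha_j|\nabla U_j(z_j)|\gtrsim nN\,\frac{\eta_0}a .$$
\end{lemma}

{\bf Proof.} We first show that the field $Y:=\sum_{j\notin J}q_jG(\cdot-z_j)$ is small on $B(0,1)$. Let $\xi$ be a cutoff function equal to $1$ on $B(-y,r)$ and supported in $B(-y,2r)$, with $|\nabla\xi|\lesssim1/r$. For $|z|\le1$,
$$Y(z)=\cB\Big(\sum_{j=1}^Mq_j\,G*\mu_j,\ \xi\,G(z-\cdot)\Big).$$
The first argument has norm $O(1)$, by Lemma \ref{stab} with $h=h^y$. The second argument and its derivatives in $z$ have norm $O(r^{1/2})$. Hence $|Y|+|\nabla Y|\lesssim r^{1/2}$ on $B(0,1)$. For small $c_*$, the function $\tilde g:=g^y-Y$ and its derivative $\partial_1\tilde g$ are therefore positive and $\asymp1$ on $B(0,1)$, and $|\nabla\tilde g|\lesssim1$ there.

For $j\in J$ we have $U_j=\tilde g-\sum_{i\in J\setminus\{j\}}q_iG(\cdot-z_i)$. Applying \eqref{pack} within a block and to the base points, we get
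$$a\sum_{i\in J\setminus\{j\}}|z_i-z_j|^{-1}\lesssim\frac{aN^{2/3}}d+\frac{aNn^{2/3}}R\lesssim\theta^{2/3}.$$
We fix $\theta$ small enough for the Neumann series to give $|\alpha_j-\tilde g(z_j)|\le\tilde g(z_j)/2$ for $j\in J$. This is the first assertion.

Since $\nabla G$ is odd, the mutual terms cancel in the sum
$$\sum_{j\in J}\alpha_j\nabla U_j(z_j)=\sum_{j\in J}\alpha_j\nabla\tilde g(z_j).$$
Its first component shows that $A\gtrsim nN$.

Next, let $J'$ be the set of indices of one block, with base point $o$. For $j\in J'$ put $f_j:=-\sum_{i\in J'\setminus\{j\}}q_i\nabla G(z_j-z_i)$. By \eqref{pack}, the other blocks contribute $O(aNn^{1/3}R^{-2})=O(aNn)=O(1)$ to $\nabla U_j(z_j)$. Thus $\nabla U_j(z_j)=f_j+O(1)$. Grouping the terms in pairs, and using $-z\cdot\nabla G(z)=(1+|z|)G(z)$, we obtain
$$\sum_{j\in J'}\alpha_j\,(z_j-o)\cdot f_j=\sum_{\substack{i,j\in J'\\ i<j}}q_i\alpha_j\,(1+|z_i-z_j|)\,G(z_i-z_j)\gtrsim\frac{aN^2}L .$$
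As $|z_j-o|\le L$, it follows that $\sum_{j\in J'}\alpha_j|f_j|\gtrsim aN^2/L^2\gtrsim aN^{4/3}d^{-2}$. Summing over the blocks gives
$$nN\,aN^{1/3}d^{-2}\lesssim A+nN\lesssim A.$$
Hence $aA\gtrsim nN\big(a+N^{1/3}(a/d)^2\big)$.

Finally, $N\gtrsim\min\{M,(d/a)^{3/2},1/a\}$. If $d^3\le a$, the last entry can be omitted, and $a+N^{1/3}(a/d)^2\gtrsim\eta_0$. If $d^3>a$, the same inequality holds because $\eta_0\le2a$. \hfill$\Box$

\subsection{Choice of the cavities}

The fields $U_j$ depend only on the points and on the capacitances. Take $m=1$, and choose unit vectors $\nu_j$ such that $\alpha_j\nu_j\cdot\nabla U_j(z_j)=|\alpha_j||\nabla U_j(z_j)|$ for all $j$. Define
$$D_j^\pm:=\overline B\big(z_j\pm\tfrac a4\nu_j,\ \tfrac a2\big).$$
These balls contain $z_j$ and lie in $\overline B(z_j,a)$. They have $C_j=2\pi a$ and $P_j^\pm=\pm\frac\pi2a^2\nu_j$. Subtracting the two identities \eqref{final}, we get
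$$\hat u^+(y)-\hat u^-(y)=2\pi a^2\sum_{j=1}^M|\alpha_j||\nabla U_j(z_j)|+O(\gamma^3E).$$
Since $anN\asymp E$, Lemma \ref{blocks} shows that the main term is $\gtrsim E\eta_0=\eta$. By \eqref{param} the remainder is $O(\gamma\eta)$, which is negligible for small $c_*$. This proves Theorem \ref{sharp}. \hfill$\Box$

\medskip
For Theorem \ref{centered}, we use the same points and $D_j:=\overline B(z_j,a/2)$. For real $f\in\cH_j$ we have $T_j(f,f)=\|w\|^2$. Here $w=G*T_jf$ equals $f$ in $D_j$ and is the decaying solution outside. Expand $w$ in spherical harmonics about $z_j$; the components are orthogonal for $\|\cdot\|$.

In $D_j$, the component of degree zero is $f(z_j)\sinh|z-z_j|/|z-z_j|$. Its total energy is
$$2\pi(e^a-1)f(z_j)^2\ge\Big(C_j+\frac{C_j^2}{4\pi}\Big)f(z_j)^2.$$
The component of degree one has energy $\gtrsim a^3|\nabla f(z_j)|^2$ already in $D_j$. Therefore
$$\cD_j(f,f)\gtrsim(2-m)a^2f(z_j)^2+a^3|\nabla f(z_j)|^2 .$$
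Lemma \ref{blocks} and the Cauchy--Schwarz inequality give
$$\sum_j\cD_j(U_j,U_j)\gtrsim(2-m)a^2nN+\frac{a^3A^2}{nN}\gtrsim E\big((2-m)a+\eta_0^2\big).$$
If $M\ge(d/a)^{3/2}$ or $d^3\ge a$, then $\eta_0\ge\gamma^{3/2}$, so the right side is $\gtrsim\eta_m$. We apply \eqref{master} with $\epsilon_*=(2-m)a+\gamma^{5/2}$. Its remainder is $O(\gamma\eta_m)$, and the lower bounds follow for small $c_*$. \hfill$\Box$

\section{Proof of Theorem \ref{effective}}\label{medium}

Here $\delta=d$, $m=1$ and $E=\min\{1,Ma\}$. Put $\Omega:=\cup_j\Omega_j$ and $\overline Q:=a/d^3\ge1$, so that $0\le Q\lesssim\overline Q$. With $Z:=g^y-\hat W$, we have
$$\cB(\hat W,\phi)=\int QZ\phi\quad\text{for }\phi\in H^1(\R^3),\qquad\hat W=G*(QZ).$$
For $h\in H^1(\R^3)$, test this equation with the conjugate of $v:=\hat W-h$. By \eqref{coer}, for every $k\in\Sigma$,
$$\|v\|^2+\int Q|v|^2\lesssim\|h\|^2+\int Q|g^y-h|^2 .$$
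The choice $h=h^y$ gives $|\hat W(x)|=|\cB(\hat W,h^x)|\lesssim e^{-c|k|}$. As in Lemma \ref{high}, the frequencies $|k|d>c_0$ are therefore negligible, and we assume \eqref{low}. The choices $h=0$ and $h=h^y$, followed by \eqref{planch}, give
\begin{equation}\label{Zest}
\int_\Omega\big(|\nabla Z|^2+Q|Z|^2\big)\lesssim\cE,\qquad\int_\Omega|\nabla^2Z|^2\lesssim\overline Q\,\cE .
\end{equation}

Let $U_j,\alpha_j,q_j,H_j$ refer to the point $x$, and let $\langle f\rangle_j$ denote the mean of $f$ over $\Omega_j$. We have $\hat W(x)=\int QZg^x$ and, by \eqref{sym}, $\hat u^{(1)}(x)=\sum_jq_j(Z+G*(QZ))(z_j)$. Using \eqref{Uj} in each cube, we find
\begin{equation}\label{cells}
\hat u^{(1)}(x)-\hat W(x)=\sum_jC_j\Big[\alpha_jZ(z_j)-\langle U_jZ\rangle_j+q_j\langle G(\cdot-z_j)Z\rangle_j\Big].
\end{equation}

Write $Z_{j,l}:=\langle|\nabla^lZ|^2\rangle_j^{1/2}$ for $l=0,1,2$. Since $\Omega_j\subset B(z_j,0.9d)$, we have in $\Omega_j$
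$$U_j(z)=\alpha_j+\nabla U_j(z_j)\cdot(z-z_j)+O(d^2H_j).$$
The functional $f\mapsto f(z_j)-\langle f\rangle_j$ is continuous on $H^2(\Omega_j)$ and vanishes on affine functions. The Bramble--Hilbert lemma, Poincar\'e's inequality and the Cauchy--Schwarz inequality give, respectively,
$$|Z(z_j)-\langle Z\rangle_j|\lesssim d^2Z_{j,2},\qquad|\langle(z-z_j)Z\rangle_j|\lesssim d^2Z_{j,1},\qquad|\langle G(\cdot-z_j)Z\rangle_j|\lesssim d^{-1}Z_{j,0}.$$
So the bracket in \eqref{cells} is
$$\lesssim d^2\Big(|\alpha_j|Z_{j,2}+|\nabla U_j(z_j)|Z_{j,1}+\big(H_j+\overline Q|\alpha_j|\big)Z_{j,0}\Big).$$
By \eqref{Zest} and Proposition \ref{apriori},
$$\sum_jC_jZ_{j,l}^2\lesssim\overline Q^{\,l}\cE,\qquad\sum_jC_j|\alpha_j|^2\lesssim\cE,\qquad\sum_jC_j|\nabla U_j(z_j)|^2\lesssim\overline Q\cE,\qquad\sum_jC_jH_j^2\lesssim\overline Q^{\,2}\cE .$$
The Cauchy--Schwarz inequality now yields
$$|\hat u^{(1)}(x)-\hat W(x)|\lesssim d^2\,\overline Q\,\cE=\frac ad\,\cE .$$
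Since $\eta_0\lesssim a/d$, the theorem follows from \eqref{concl} and Lemma \ref{inv}. \hfill$\Box$

\end{document}
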